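\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{clm}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\del}{\partial}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[Strong cylindricality and Poincar\'e duality]{Strong cylindricality and\\ Poincar\'e duality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ichihara, Kobayashi and Rieck proved that, in a 3-manifold triangulated with $t$ tetrahedra, every two-sided connected essential closed surface $F$ of genus at least $38t$ is strongly cylindrical: its exterior contains an essential annulus whose ends are disjoint curves of $F$. We give a short proof, in which one application of Poincar\'e duality replaces their construction of a pair of pants. The proof needs only $2-\chi(F)>7t$. Thus for orientable surfaces the constant $38$ drops to $4$, both in the theorem and in its application to monodromies.
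\end{abstract}

\maketitle

Throughout, $M$ is a connected tame 3-manifold, possibly non-orientable or reducible, and $t(M)$ is the least number of tetrahedra in a triangulation of $M$. As in~\cite{IKR,KR}, vertices may be ideal or truncated; tameness serves only to provide a finite triangulation of this kind. The letter $F$ stands for a closed connected two-sided surface in the interior of $M$. Its genus is $g(F)$, and $M_F$ is the result of cutting $M$ along $F$. \emph{Essential} surfaces are those that are incompressible and boundary incompressible, with the exception of boundary parallel surfaces and spheres bounding balls. For annuli the exception can be ignored, since a boundary parallel annulus is boundary compressible. A properly embedded annulus in $M_F$ is \emph{embedded in $(M,F)$} if its two boundary components become disjoint curves of $F$ upon regluing. Following Schleimer~\cite{Sch}, we call $F$ \emph{strongly cylindrical} if some essential annulus of $M_F$ is embedded in $(M,F)$. Homology and cohomology have coefficients in $\mathbb{Z}/2$, so that $\dim H_1(F)=2-\chi(F)$.

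The main theorem of Ichihara, Kobayashi and Rieck~\cite{IKR} says that an essential $F$ with $g(F)\geq 38t(M)$ is strongly cylindrical. The purpose of this note is to give a simpler proof, which also yields a better bound:

\begin{theorem}
\label{thm:main}
A two-sided connected essential closed surface $F$ in a connected tame 3-manifold $M$ is strongly cylindrical whenever
$$2-\chi(F)>7t(M).$$
In particular this is so if $g(F)\geq 38t(M)$ and, for orientable $F$, already if $g(F)\geq 4t(M)$.
\end{theorem}

The idea is to put $F$ in normal position and to color its vertices alternately black and white along the edges of the triangulation. By duality, the black and the white cycles carry too much homology to be destroyed by deleting $7t(M)$ arcs. A surviving cycle runs parallel to a cycle of the other color, and the two bound an annulus.

The applications in~\cite{IKR} inherit the new bound. If $F$ is an orientable fiber of a fibration over $S^1$, then $M_F=F\times I$, and an essential annulus in this product is isotopic to $\gamma\times I$ for an essential curve $\gamma$. Up to isotopy in $F$, its ends are $\gamma$ and the image of $\gamma$ under the monodromy. Hence:

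\begin{cor}
\label{cor:fiber}
Suppose that $M$ is closed and fibers over $S^1$, with a connected orientable fiber of genus at least $4t(M)$. Then the monodromy sends some essential simple closed curve $\gamma$ to a curve that can be isotoped off $\gamma$.
\end{cor}

In other words, the monodromy has translation distance at most one in the curve complex. A closed orientable hyperbolic 3-manifold contains only finitely many isotopy classes of two-sided incompressible surfaces of each genus~\cite{JO}. So, as in~\cite{IKR}, we recover the hyperbolic case of a theorem of Schleimer~\cite{Sch}:

\begin{cor}
\label{cor:hyper}
In a closed orientable hyperbolic 3-manifold, all but finitely many isotopy classes of connected fibers have monodromy of translation distance at most one.
\end{cor}

\begin{remark}
The proof is related to earlier work as follows.
\begin{enumerate}
\item The only earlier proof of a linear bound that we know is the one in~\cite{IKR}, which adapts an argument of Kobayashi and Rieck~\cite{KR}. From these papers we take the use of alternating colors to keep the two ends of an annulus apart, and our final Euler characteristic contradiction is modeled on that of~\cite{IKR}. Most of~\cite{IKR} is spent finding a monochromatic pair of pants. This involves three colors, a chain of five subsurfaces, and estimates of Euler characteristics and of numbers of boundary components. We need only a monochromatic curve, and Lemma~\ref{lem:duality} takes the place of that construction.
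\item Eudave-Mu\~noz and Neumann-Coto~\cite[Proposition~1]{EN} bound the genus of $F$ linearly when $M_F$ has no essential annulus at all. We borrow their way of building an annulus from rectangles, their comparison of the number of bad arcs with the rank of $H_1$, and their appeal to least weight. The two ends of their annulus may cross in $F$, and it is remarked in~\cite{IKR} that their method does not seem to reach strong cylindricality. Our contribution is to observe that it does, because duality allows their count to be made among monochromatic cycles.
\item Lemma~\ref{lem:duality} is an instance of the classical cup product argument of Lusternik--Schnirelmann theory, and we claim no novelty for it. A version for tori is used in percolation theory; see Bobrowski and Skraba~\cite{BS}.
\item For closed orientable irreducible $M$, Schleimer~\cite{Sch} shows that an incompressible surface of genus at least two that is not strongly cylindrical is isotopic to a fundamental normal surface. He too rules out boundary compressions by lowering the weight. His proof rests on the analysis of normal sums by Jaco and Oertel~\cite{JO}, and the standard estimates for fundamental surfaces turn it into a genus bound that is exponential in $t(M)$.
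\end{enumerate}
\end{remark}

\section{Preparing for the proof of Theorem~\ref{thm:main}}
\label{sec:setup}

Fix a triangulation $\T$ of $M$ with $t=t(M)$ tetrahedra. We assume only that $F$ is incompressible and that $2-\chi(F)>7t$. The \emph{weight} of $F$ is the number of points in which it meets the 1-skeleton $\T^{(1)}$.

We first make $F$ normal and of least weight. When $M$ is reducible, this requires a standard move besides isotopy. Let $D$ be a disk in the interior of a surface $S$, and let $D'\subset M$ be a disk with $D'\cap S=\del D'=\del D$. Passing from $S$ to $(S\setminus D)\cup D'$ is a \emph{disk swap}; its inverse is also a disk swap. If $M$ is irreducible, then every disk swap on $F$ is achieved by an isotopy, and the following lemma is not needed.

\begin{lemma}
\label{lem:swap}
A surface $F'=(F\setminus D)\cup D'$ obtained from $F$ by a disk swap is two-sided and incompressible. It is strongly cylindrical if and only if $F$ is.
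\end{lemma}

\begin{proof}
Two-sidedness is tested on loops, and these can be moved off a disk. Given a compressing disk $E$ for $F'$, slide $\del E$ off $D'$, and remove the circles of $E\cap D$ by surgering $E$ along innermost subdisks of $D$. The result would compress $F$, so $F'$ is incompressible. The same argument applies to compressing and boundary compressing disks of an annulus $A$ embedded in $(M,F)$. It shows that an essential $A$ stays essential under a swap on $A$ whose two disks miss $F$, and under a swap on $F$ whose two disks miss $A$.

Given such an essential $A$, slide $\del A$ off $D$. Since $A$ is incompressible, the circles of $A\cap D'$ can be removed by swapping disks of $A$ for push-offs of innermost subdisks of $D'$. Now $A$ misses $D\cup D'$, so it is an essential annulus embedded in $(M,F')$. The converse follows by symmetry.
\end{proof}

Haken's normalization procedure (see~\cite[Section~3.3]{Mat}) turns a closed surface into a normal one, without increasing the weight, by isotopies, surgeries along disks, and deletions of spheres. It takes place away from the vertices of $\T$. Since $F$ is incompressible, each surgery merely splits off a sphere, and the component that is not a sphere changes only by isotopies and disk swaps. By Lemma~\ref{lem:swap} we may therefore assume that \emph{$F$ is normal, and no sequence of isotopies and disk swaps lowers its weight.}

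Divide each normal quadrilateral into two triangles by a diagonal, using parallel diagonals in parallel quadrilaterals. This triangulates $F$; let $G$ be the 1-skeleton. The \emph{vertices} of $G$ are the points of $F\cap\T^{(1)}$. Its edges, which we call \emph{arcs}, are the normal arcs and the diagonals. A \emph{segment} is an interval of an edge of $\T$ between two consecutive vertices of $G$.

The arcs fall into at most $7t$ parallel families: three in each of the at most $2t$ interior faces of $\T$, and one family of diagonals in each tetrahedron. Between consecutive arcs of a family lies a \emph{rectangle}, whose interior misses $F\cup\T^{(1)}$ and whose boundary consists of these two arcs and two segments. Coorient $F$, so that each arc has a positive and a negative side. In each family only the two outermost sides have no rectangle attached, so there are at most $14t$ such sides. Reversing the coorientation if necessary, we may assume that at most half of them are positive. Call an arc \emph{good} if it has a rectangle on its positive side, and \emph{bad} otherwise. Then \emph{at most $7t$ arcs are bad.}

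Color the vertices alternately black and white along each edge of $\T$, so that every segment has one end of each color. Let $G_B$ (respectively $G_W$) consist of the black (respectively white) vertices and the arcs with both ends of that color. For $Y\subset F$, let $r(Y)$ be the rank of $H_1(Y)\to H_1(F)$.

\begin{lemma}
\label{lem:duality}
$r(G_B)+r(G_W)\geq \dim H_1(F)$.
\end{lemma}

\begin{proof}
In each triangle with vertices of both colors, join the midpoints of the two sides that run from black to white. The resulting curves divide $F$ into subsurfaces $B\supset G_B$ and $W\supset G_W$, which deformation retract to the subcomplexes spanned by the black and by the white vertices. Hence $r(B)=r(G_B)$ and $r(W)=r(G_W)$.

Put $n=\dim H_1(F)$. The kernels of $H^1(F)\to H^1(B)$ and $H^1(F)\to H^1(W)$ have dimensions $n-r(B)$ and $n-r(W)$. They are orthogonal under the cup product, because their product comes from $H^2(F,B\cup W)=0$. By Poincar\'e duality the cup product is nondegenerate, so $(n-r(B))+(n-r(W))\leq n$.
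\end{proof}

Now delete the bad arcs from the disjoint graphs $G_B$ and $G_W$. Each deletion lowers the sum of the two ranks by at most one, and $\dim H_1(F)>7t$. So one of the remaining graphs still carries a nonzero class of $H_1(F)$. Since the first homology of a graph is generated by simple closed curves, we obtain:

\begin{pro}
\label{pro:curve}
One of $G_B$ and $G_W$ contains a simple closed curve $\alpha$ that consists of good arcs and is nonzero in $H_1(F)$. \qed
\end{pro}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

Take $\alpha$ as in Proposition~\ref{pro:curve}, say $\alpha\subset G_B$, and consider the rectangles on the positive sides of its arcs. At each vertex of $\alpha$, consecutive rectangles share the segment that leaves this vertex in the positive direction. No segment or rectangle is used twice, since a segment has only one black end and a rectangle has at most one arc in $G_B$. In $M_F$, distinct segments are disjoint and distinct rectangles meet only along segments. So these rectangles form an annulus $A_0=\alpha\times I$ properly embedded in $M_F$. Its other boundary component $\alpha'$ is connected, so it lies in a single copy of $F$ and is a simple closed curve of $F$. As $\alpha'\subset G_W$, we have $\alpha\cap\alpha'=\emptyset$. Thus $A_0$ is embedded in $(M,F)$.

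A thin regular neighborhood of $A_0$ in $M_F$ is a product $X\times I$, whose ends $X$ and $X'$ are disjoint regular neighborhoods of $\alpha$ and $\alpha'$ in $F$. Here $X$ is an annulus or a M\"obius band, so $\del X\times I$ consists of one or two annuli embedded in $(M,F)$. These annuli miss $\T^{(1)}$, because $A_0$ meets $\T^{(1)}$ only in whole segments. The curves of $\del X$ are essential in $F$, because $[\alpha]\neq0$ and $F$ is not a projective plane. Since $F$ is incompressible, the annuli are therefore incompressible. It remains to show that one of them is boundary incompressible.

\begin{clm}
\label{clm:parallel}
If a component $A$ of $\del X\times I$ is boundary compressible, then $\del A$ bounds an annulus $C\subset F$ that misses the interiors of $X$ and $X'$.
\end{clm}

\begin{proof}
A boundary compression turns $A$ into a disk $D'$, whose boundary is the sum of the two curves of $\del A$ along a band in $F$. As $F$ is incompressible, $\del D'$ bounds a disk $D\subset F$. The side of $\del D'$ that contains the band also contains a parallel copy of an essential curve of $\del A$, so $D$ is the other side. Hence the union of $D$ and the band is an annulus $C$ with $\del C=\del A$.

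Swapping $D$ for $D'$, and then isotoping across the thickened boundary compressing disk, turns $F$ into $(F\setminus C)\cup A$. This cannot lower the weight, and $A$ misses $\T^{(1)}$, so $C$ contains no vertex of $G$. The interiors of $X$ and $X'$ are connected, miss $\del C$, and each contains a vertex. Therefore they miss $C$.
\end{proof}

If every component of $\del X\times I$ were boundary compressible, then by Claim~\ref{clm:parallel} the connected surface $F$ would consist of $X$, $X'$ and one or two annuli, glued along their boundaries. This would give $\chi(F)=0$, whereas $2-\chi(F)>7t\geq7$. So some component of $\del X\times I$ is an essential annulus embedded in $(M,F)$, and Theorem~\ref{thm:main} is proved. \qed

\end{document}
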